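# The Minimum Degree of the Graph of the Pedigree Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pedigree polytope for $n$ cities is an extension of the Symmetric Traveling Salesman polytope with the same number $N=(n-1)!/2$ of vertices. Makkeh, Pourmoradnasseri and Theis (2016) proved that its graph has minimum degree $(1-o(1))N$.

We show that the minimum degree is $\bigl(1-\frac1n-\frac{3\ln n}{2n^2}+O(n^{-2})\bigr)N$, and we determine the degree of every vertex to the same precision. We also show that the graph has diameter 2 for all $n\ge5$.

## 1 Introduction

Polytopes from Combinatorial Optimization often have dense graphs. The graph of the cut polytope of a complete graph is even complete [3].

The graph of the Symmetric Traveling Salesman Problem (TSP) polytope is harder to understand. Non-adjacency in it is NP-complete [9]. Grötschel and Padberg [5] conjectured that its diameter is 2, and Rispoli and Cosares [11] proved the bound 4.

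Arthanari's *Pedigree polytope* is more tractable. Its vertices, too, correspond to the $N:=(n-1)!/2$ cycles on $[n]=\{1,\dots,n\}$, and its graph contains that of the TSP polytope [2]. Here, however, adjacency can be tested in polynomial time [1].

Makkeh, Pourmoradnasseri and Theis [7, 8] showed that the minimum degree of this graph is $(1-o(1))N$. They state no rate of convergence and leave aside upper bounds on the minimum degree. We know of no later improvement. Our main result gives matching bounds in both directions.

**Theorem 1.** *The minimum degree of the graph of the Pedigree polytope for $n$ cities is*
$$\Bigl(1-\frac1n-\frac{3\ln n}{2n^2}+O\Bigl(\frac1{n^2}\Bigr)\Bigr)\cdot\frac{(n-1)!}{2}.$$

In particular, the largest number of non-neighbors of a vertex is asymptotic to $(n-2)!/2$. We derive Theorem 1 from a formula for the degree of an arbitrary vertex, Theorem 7 below. The same tools give the following.

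**Theorem 2.** *In the graph of the Pedigree polytope for $n$ cities:*

- (a) *the average degree is $\bigl(1-\frac4{5n}+O(n^{-2})\bigr)N$;*
- (b) *the maximum degree is $\bigl(1-\Theta(n^{-2})\bigr)N$;*
- (c) *for every $n\ge4$, each vertex is non-adjacent to at most $12N/n$ other vertices;*
- (d) *for every $n\ge5$, the diameter is 2.*

Part (c) conflicts with a simulation reported in [7, Section 3], in which about 16% of random pairs were non-adjacent for $n=100$. The main term in (a) is 0.8% there. We have not repeated that experiment.

**An informal description of the proof.** We use the setting of [7, 8]. Alice and Bob each build a cycle by inserting the nodes $4,5,\dots,n$ in turn. Alice's cycle $A$ is fixed, and Bob's cycle $B$ is random. Their moves define a growing *pedigree graph* $G_4,G_5,\dots,G_n$. The only fact about the Pedigree polytope that we take from the literature is the following.

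**Theorem 3** (Arthanari [1], as formulated in [7, 8]). *For $n\ge4$, distinct cycles $A,B$ on $[n]$ give adjacent vertices of the Pedigree polytope exactly when $G_n$ is connected.*

The proof in [7, 8] tracks the number of components and the number of edges shared by the cycles. It rests on the observation that components may merge whenever Alice subdivides an unshared edge. We refine this by assigning each unshared edge to a component, which gives each component a *weight*. Roughly, a component of weight $w$ stays separate from time $t$ to time $n$ with probability at most of order $(t/n)^w$.

A potential function based on this shows that, up to probability $O(n^{-2})$, only isolated vertices disconnect $G_n$. Their expected number can be computed exactly, and what remains is an extremal problem about the local maxima of $A$.

**Organization.** Section 2 introduces the weights and states the degree formula. Section 3 treats isolated vertices, and Section 4 the merging of components. The theorems are proved in Section 5. Section 6 answers a question of [7] about the TSP polytope and poses two new ones.

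## 2 Definitions, Basic Facts, and the Degree Formula

### 2.1 Growing a Cycle

Cycles are undirected and are identified with their edge sets. We write $ij$ for $\{i,j\}$. As in [7], cycles have *nodes* and pedigree graphs have *vertices*.

Let $A$ be a cycle on $[n]$. For $3\le t\le n$, let $A_t$ be the cycle on $[t]$ obtained by skipping all nodes larger than $t$. For $k\ge3$, let $\nu_A(k)$ be the pair of neighbors of $k$ in $A_k$, and put $\nu_A(2)=\{1\}$. Thus, at *time* $k\ge4$, the node $k$ subdivides the edge $\nu_A(k)$ of $A_{k-1}$.

A pair $ij$ with $i<j$ is an edge of some $A_t$ if and only if $i\in\nu_A(j)$. In that case it is present from time $\max(j,3)$ until it is subdivided, and it never returns.

### 2.2 The Pedigree Graph and Its Weights

Let $A,B$ be cycles on $[n]$. The vertices of $G_t=G_t^{AB}$ are the $k\in\{4,\dots,t\}$ with $\nu_A(k)\ne\nu_B(k)$. Two vertices $\ell<k$ are joined if one of the following holds, either as written or with $A$ and $B$ exchanged:

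- *type 1:* $\nu_A(k)=\nu_B(\ell)$;
- *type 2:* $\nu_A(k)=i\ell$ with $i<\ell$ and $i\notin\nu_B(\ell)$.

At time $t$, the edges in $A_t\cap B_t$ are *common*, and those in exactly one of $A_t,B_t$ are *private*. A private edge stays private until its holder subdivides it. Its *owner* is the time at which it became private.

**Lemma 4.** *Let $k\ge4$, $e=\nu_A(k)$ and $f=\nu_B(k)$. If $e=f$, the private edges do not change at time $k$. In particular, all owners are vertices. If $e\ne f$, the following hold.*

- (a) *The edges of $A_k$ owned by $k$ are the $ik$ with $i\in e\setminus f$, together with $f$ if $f$ was common at time $k-1$. The symmetric statement holds for $B_k$.*
- (b) *The neighbors of $k$ in $G_k$ are the owners of those edges among $e,f$ that were private at time $k-1$.*

*Proof.* The first claim and (a) follow directly from the insertion rule. For (b), write $e=i\ell$ with $i<\ell$. There are three cases.

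If $e\in B_{k-1}$, then $i\in\nu_B(\ell)$ and Bob has not subdivided $e$. So $e$ produces no edge of either type.

If $e$ never was an edge of Bob's, then $i\notin\nu_B(\ell)$ and the owner of $e$ is $\ell$. So $e$ produces the type-2 edge to $\ell$ and no type-1 edge.

Otherwise, $e=\nu_B(j)$ for a unique $j$ with $4\le j<k$, and the owner of $e$ is $j$. So $e$ produces the type-1 edge to $j$. It produces no type-2 edge, because $i\in\nu_B(\ell)$.

The argument for $f$ is symmetric. ∎

We say that there is a *birth* at time $k$ if $k$ is an isolated vertex of $G_k$. By Lemma 4, this means that $e$ and $f$ are distinct common edges.

The *weight* $w(C)$ of a component $C$ of $G_t$ is the number of edges of $B_t\setminus A_t$ whose owner lies in $C$. Let $S_t=|A_t\cap B_t|$, and let $I_t$ be the number of isolated vertices of $G_t$.

**Lemma 5.** *Let $e=\nu_A(k)$ and $f=\nu_B(k)$ be distinct, and let $c\in\{0,1,2\}$ of them be common at time $k-1$. Let $W$ be the total weight of the at most two components of $G_{k-1}$ to which $k$ is joined. Then the component of $k$ in $G_k$ has weight*
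$$W+1+c-|e\cap f|, \tag{1}$$
*the other components keep their weights, and*
$$S_k-S_{k-1}=|e\cap f|-c. \tag{2}$$
*If instead $e=f$, then no weight changes and $S_k=S_{k-1}+1$.*

*Proof.* Suppose $e\ne f$. Bob gains $2-|e\cap f|$ private edges at $k$. He also gains the private edge $e$ if $e$ was common, and he loses the private edge $f$ unless $f$ was common. By Lemma 4, all these edges are owned by the component of $k$, which gives (1). The new common edges are the $ik$ with $i\in e\cap f$, which gives (2). The case $e=f$ is clear. ∎

Consequently, weights never decrease, every component has weight at least 2, and an isolated vertex has weight 2 or 3.

**Example 6.** Let $A=(1,5,2,3,4)$ and $B=(1,2,4,5,3)$. There are births at times 4 and 5, so $G_5$ is disconnected. Of Bob's edges, vertex 4 owns $13$ and $24$, and vertex 5 owns $12$, $35$ and $45$.

### 2.3 Refining Theorem 1

A node of $A$ is a *peak*, a *slope* or a *valley* if it has 2, 1 or 0 smaller neighbors in $A$, respectively. Put
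$$\Phi(A)=\bigl|\{(k,f): k\text{ is a peak of }A,\ f\in A,\ \max f<k\}\bigr|.$$
For $k\ge4$, read $A_k$ in each of its two directions as $\dots,a,k,b,c,\dots$. Let $\psi(k)\in\{0,1,2\}$ be the number of directions for which both $ak$ and $bc$ are edges of the final cycle $A$. Put
$$\Psi(A)=\sum_{k=4}^n\frac{\psi(k)}k .$$

**Theorem 7.** *For every cycle $A$ on $[n]$, the degree of the corresponding vertex of the Pedigree polytope satisfies*
$$1-\frac{\deg A}{N}=\frac{4\Phi(A)}{n^3}+\frac{2\Psi(A)}{n^2}+O\Bigl(\frac1{n^2}\Bigr).$$

Here and throughout, implied constants are absolute. In particular, they do not depend on $A$.

## 3 Pedigree Graphs When Bob Plays Randomly

Fix $A$, and let $B$ be a uniformly random cycle on $[n]$. Then each $B_t$ is uniform. Given $B_t$, which determines $G_t$, the edge $\nu_B(t+1)$ is uniform among the $t$ edges of $B_t$.

**Fact 8.** *If a set $H$ of $m\ge1$ pairs from $[t]$ forms $r$ node-disjoint paths, then*
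$$\mathbb P(H\subseteq B_t)=\frac{2^r}{(t-1)(t-2)\cdots(t-m)}.$$
*For an arbitrary set $H$ of $m\le6$ pairs, $\mathbb P(H\subseteq B_t)=O(t^{-m})$.*

Indeed, contracting the paths shows that $2^{r-1}(t-m-1)!$ cycles contain $H$. For $t>6$, any set of at most six edges of $B_t$ forms disjoint paths.

**Isolated vertices.** A *pattern* is a pair $P=(k,f)$ with $4\le k\le n$ and $f\in A_{k-1}\setminus\{e\}$, where $e=\nu_A(k)$. Put
$$\alpha(P)=\{f\}\cup\{ik:i\in e\setminus f\},\qquad \beta(P)=\{e\}\cup\{ik:i\in f\setminus e\}.$$
Both sets have size $w(P):=3-|e\cap f|$. We call $P$ *light* if $w(P)=2$ and *heavy* if $w(P)=3$. For each $k$ there are 2 light and $k-4$ heavy patterns.

For $t\ge k$, we call $P$ *open at time $t$* if $\alpha(P)\subseteq A_t$. This depends on $A$ only. Let $J_t(P)$ be the event that $k$ is an isolated vertex of $G_t$ and $\nu_B(k)=f$. Then $I_t=\sum_P\mathbf 1_{J_t(P)}$, where the sum is over the patterns with $k\le t$.

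**Lemma 9.** *The event $J_t(P)$ holds if and only if $P$ is open at time $t$, $\nu_B(k)=f$, and $\beta(P)\subseteq B_t$. If $P$ is open at time $t$, then*
$$\mathbb P(J_t(P))=\begin{cases}\dfrac4{(t-1)(t-2)(t-3)}&\text{if $P$ is heavy,}\\[2ex] \dfrac2{(k-3)(t-1)(t-2)}&\text{if $P$ is light.}\end{cases}$$

*Proof.* Suppose $\nu_B(k)=f$. By Lemma 4, $k$ has no smaller neighbor exactly when $e\in B_{k-1}$, and then it owns precisely $\alpha(P)\cup\beta(P)$. It acquires a larger neighbor exactly when one of these edges is subdivided. Since $e\in B_t$ implies $e\in B_{k-1}$, the first claim follows.

If $P$ is heavy, then $\beta(P)$ consists of two disjoint paths with three edges in total, and $\beta(P)\subseteq B_t$ already forces $\nu_B(k)=f$. Apply Fact 8.

If $P$ is light, write $e=ab$ and $f=bc$. The event says that $B_k$ contains the path $a,b,k,c$ and that $ab$ and $kc$ survive until time $t$. Its probability is
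$$\frac2{(k-1)(k-2)(k-3)}\prod_{j=k}^{t-1}\frac{j-2}j=\frac2{(k-3)(t-1)(t-2)}.\qquad ∎$$

Taking $t=k$ and summing over $f$ gives
$$\mathbb P(\text{birth at time }k)=\frac4{(k-1)(k-2)}. \tag{3}$$
These numbers sum to 2 over all $k\ge4$, which recovers the expected number of births found in [7, 8].

**Lemma 10.** *For every $t\le n$, every $g\in A_t$ and every pattern $P=(k,f)$ with $k\le t$:*

- (a) $\mathbb E[I_t(I_t-1)]=O(t^{-2})$;
- (b) $\mathbb E[\mathbf 1_{g\in B_t}\,I_t]=O(t^{-2})$;
- (c) $\mathbb E[\mathbf 1_{J_t(P)}(S_t+3I_t)]=O(t^{-w(P)})$.

*Proof.* On $J_t(P)$, the edges of $\beta(P)$ are private and owned by $k$, so $g\notin\beta(P)$. If $J_t(P')$ also holds for some $P'\ne P$, then $\beta(P')$ has a different owner and is therefore disjoint from $\beta(P)$. By Fact 8,
$$\mathbb P(J_t(P),\ g\in B_t)=O(t^{-w(P)-1}),\qquad \mathbb P(J_t(P)\cap J_t(P'))=O(t^{-w(P)-w(P')}).$$
Moreover, $\mathbb P(J_t(P))=O(t^{-w(P)})$, and the sum of $t^{-w(P)}$ over all patterns with $k\le t$ is at most $t^2\cdot t^{-3}+2t\cdot t^{-2}=3/t$. Summing over the patterns, and in (c) also over the $t$ edges $g\in A_t$, gives the three bounds. ∎

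**Large components.** We call a component *large* if it has at least two vertices. By *step $t$* we mean the passage from time $t$ to time $t+1$. When discussing it, we always write $e=\nu_A(t+1)$ and $f=\nu_B(t+1)$. Each end of $e$ lies on two edges of $B_t$, so
$$\mathbb E\bigl[\,|e\cap f|\ \big|\ B_t\bigr]=4/t. \tag{4}$$

Let $E_t$ be the event that $G_t$ has no large component of weight at least 3.

**Lemma 11.** $\mathbb P(E_t)=O(t^4\,2^{-2t/3})$.

*Proof.* Let $m$ be the number of steps among $3,\dots,t-1$ in which $e\cap f\ne\emptyset$. Each of them raises $S$ by at most 1.

By (1), a step with $e\cap f=\emptyset$ that is not a birth produces a large component of weight at least 3, and such a component exists from then on. So, on $E_t$, the other $t-3-m$ steps are all births, and each lowers $S$ by 2. Hence $0\le S_t\le3+m-2(t-3-m)$, that is, $m\ge 2t/3-3$.

By (4), $\mathbb E\,2^m\le\prod_{j=3}^{t-1}(1+4/j)=O(t^4)$. Markov's inequality finishes the proof. ∎

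Let $F_t$ be the event that step $t$ *founds* a large component: $t+1$ is a vertex, and its component in $G_{t+1}$ is large but contains no large component of $G_t$. Let $F'_t\subseteq F_t$ be the event that this new component has weight 2.

**Lemma 12.** $\displaystyle\sum_{t=3}^{n-1}t^3\,\mathbb P(F_t)=O(n)$ *and* $\displaystyle\sum_{t=3}^{n-1}t^2\,\mathbb P(F'_t)=O(1)$.

*Proof.* On $F_t$, each of $e,f$ is common or is owned by an isolated vertex of $G_t$, and they are not both common.

If $e$ is common, then $f$ must be one of at most $3I_t$ edges. By Lemma 10(b), this case has probability $O(t^{-3})$, so it contributes $O(n)$ to the first sum.

Otherwise, $J_t(P)$ holds for a pattern $P=(k,f_0)$ with $e\in\alpha(P)\subseteq A_t$. Then $t+1$ is the first time at which Alice subdivides an edge of $\alpha(P)$. So each pattern can play this role for at most one value $t=t_P\ge k$, which is determined by $A$. Bob has at most $S_t+3I_t$ suitable edges, so by Lemma 10(c) the probability of a founding through $P$ is $O(t_P^{-w(P)-1})$. The total contribution to the first sum is at most a constant times
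$$\sum_P t_P^{\,2-w(P)}\le\sum_{k=4}^n\Bigl(2+\frac{k-4}k\Bigr)=O(n).$$

On $F'_t$, formula (1) forces $W=2$ and $c=0$. Hence $J_t(P)$ holds for a light pattern $P=(k,f_0)$ with $t=t_P$, and $f\in\beta(P)$. By Lemma 9, the contribution of $P$ to the second sum is at most
$$t_P^2\cdot\frac2{(k-3)(t_P-1)(t_P-2)}\cdot\frac2{t_P}=O(k^{-2}).$$
There are two light patterns for each $k$, so the second sum is bounded. ∎

## 4 The Connectivity Game with Weights

If Alice subdivides a private edge, then the component owning it merges with any given other component $C$ with probability $w(C)/t$. Using only $w(C)\ge2$, we already obtain the right order of magnitude.

**Lemma 13.** *For $n\ge4$, the probability that $G_n$ has at least two components is at most $12/n$.*

*Proof.* Let $T_t$ be the number of components of $G_t$, and let $X_t=\max(T_t-1,0)$. We first claim that
$$\mathbb E[X_t\mid g\in B_t]\le2\qquad\text{for all }g\in A_t. \tag{5}$$
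The variable $X_t$ is at most the number of births at times $5,\dots,t$, and $\sum_{k\ge5}\frac4{(k-2)(k-3)}=2$. So it suffices to bound the conditional probability of a birth at time $k\in\{5,\dots,t\}$ by $\frac4{(k-2)(k-3)}$. Write $g=ij$ with $i<j$.

If $k<j$, then $B_k$ is independent of the event $g\in B_t$, and (3) applies. If $k\ge j$, then, for events determined by $B_k$, conditioning on $g\in B_t$ is the same as conditioning on $g\in B_k$. The latter event has probability $2/(k-1)$.

For $k=j$, both players must subdivide an edge at $i$. This leaves a single light pattern, and Lemma 9 gives the bound $\frac1{(k-2)(k-3)}$.

For $k>j$, put $e=\nu_A(k)$, and note that $e\ne g$. We need $e,f,g\in B_{k-1}$ and $\nu_B(k)=f$ for one of the $k-3$ edges $f\in A_{k-1}\setminus\{e,g\}$. At least two of these edges meet $e\cup g$, and for them $e,f,g$ form at most two paths. By Fact 8, the conditional probability is at most
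$$\frac{k-1}2\cdot\frac{8(k-5)+2\cdot4}{(k-2)(k-3)(k-4)}\cdot\frac1{k-1}=\frac4{(k-2)(k-3)}.$$
This proves (5).

Now consider step $t\ge4$. If $e\notin B_t$, then two components merge with conditional probability at least $2X_t/t$. Only a birth can raise $X$, and it does so by at most 1. With $\mu_t=\mathbb E X_t$, we get from (3) and (5)
$$\mu_{t+1}\le\mu_t-\frac2t\Bigl(\mu_t-2\cdot\frac2{t-1}\Bigr)+\frac4{t(t-1)}=\frac{t-2}t\,\mu_t+\frac{12}{t(t-1)}.$$
Multiply by $t(t-1)$ and sum, starting from $\mu_4=0$. This gives $(n-1)(n-2)\mu_n\le12(n-4)$, so $\mu_n\le12/n$. ∎

For Theorem 7 we need to know how fast *large* components merge. Alice can delay this by subdividing a common edge or an edge owned by an isolated vertex. Such a move uses up that edge or vertex, and we account for it with the *clock*
$$\tau_t=t+S_t+I_t .$$
Every isolated vertex owns a private edge of $B_t$, so $t\le\tau_t\le2t$. Let $\eta_t=1$ if $e=\nu_A(t+1)$ is private and owned by a large component of $G_t$, and let $\eta_t=0$ otherwise. Note that $\eta_t$ is determined by $B_t$.

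**Lemma 14.** $\tau_{t+1}-\tau_t\le\eta_t+|e\cap f|$.

*Proof.* If $e=f$, both sides equal 2. Otherwise, by (2), the left side is
$$|e\cap f|+1-c+(I_{t+1}-I_t).$$
Here $I_{t+1}-I_t\le1$ if $c=2$, and $I_{t+1}-I_t\le0$ if $c\le1$. This settles the cases $c\ge1$ and $\eta_t=1$. In the remaining case, $e$ is owned by an isolated vertex, and then $I_{t+1}-I_t\le-1$. ∎

**Lemma 15.** *The probability that $G_n$ has at least two large components is $O(n^{-2})$.*

*Proof.* Let $\mathcal L_t$ be the set of large components of $G_t$, and put $u(C)=\min(w(C),3)\in\{2,3\}$. Choose $C^*\in\mathcal L_t$ of maximum weight and define the polynomial
$$V_t(x)=\sum_{C\in\mathcal L_t\setminus\{C^*\}}x^{u(C)},$$
with $V_t=0$ if $\mathcal L_t$ is empty. Our potential is $M_t=V_t(x_t)$, where $x_t=\tau_t/(2n)\le t/n$. Since $x_n\ge1/2$, we have $M_n\ge1/8$ whenever $|\mathcal L_n|\ge2$. So it suffices to show that $\mathbb E M_n=O(n^{-2})$.

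*The change in the polynomial.* For $0\le x\le1$, the value $V_t(x)$ is the sum of the terms $x^{u(C)}$, $C\in\mathcal L_t$, minus the smallest term. It does not increase when a term decreases. By Lemma 5, there are three possibilities for step $t$.

1. Two large components $C_0,C$ merge. The larger of their two terms disappears and the other does not increase. So $V_{t+1}(x)\le V_t(x)-K(x)$, where $K(x)=x^{\min(u(C_0),u(C))}$.
2. A large component is founded. If $\mathcal L_t$ is empty, the value stays 0. Otherwise it grows by the larger of the new term and the previously smallest term. This increase is at most $x^2$, and it is $x^3$ unless $F'_t$ or $E_t$ holds.
3. Neither happens. Then the number of terms is unchanged and no term increases.

Put $K=0$ in cases 2 and 3. In all cases, $V_t-K$ has non-negative coefficients, and for $0\le x\le1$,
$$V_{t+1}(x)\le (V_t-K)(x)+x^3\mathbf 1_{F_t}+x^2(\mathbf 1_{F'_t}+\mathbf 1_{E_t}).$$
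Lemma 14 and $\tau_t\ge t$ give $x_{t+1}\le\rho x_t$, where $\rho=1+(\eta_t+|e\cap f|)/t\ge1$. Therefore
$$M_{t+1}\le V_t(\rho x_t)-K(x_t)+R_t, \tag{6}$$
where
$$R_t=\Bigl(\frac{t+1}n\Bigr)^3\mathbf 1_{F_t}+\Bigl(\frac{t+1}n\Bigr)^2(\mathbf 1_{F'_t}+\mathbf 1_{E_t}).$$

*The drift.* By (4), we have $\mathbb E[\rho^u\mid B_t]=1+u\eta_t/t+O(t^{-2})$ for $u\in\{2,3\}$. Hence
$$\mathbb E[V_t(\rho x_t)\mid B_t]\le\bigl(1+O(t^{-2})\bigr)M_t+\frac{\eta_t}t\sum_{C\in\mathcal L_t\setminus\{C^*\}}u(C)\,x_t^{u(C)}. \tag{7}$$
Suppose $\eta_t=1$, and let $C_0$ be the component owning $e$. Bob picks an edge owned by $C$ with probability $w(C)/t$, so
$$\mathbb E[K(x_t)\mid B_t]=\sum_{C\in\mathcal L_t\setminus\{C_0\}}\frac{w(C)}t\,x_t^{\min(u(C_0),u(C))}\ \ge\ \frac1t\sum_{C\in\mathcal L_t\setminus\{C^*\}}u(C)\,x_t^{u(C)}.$$
The inequality holds term by term, where, if $C_0\ne C^*$, the term of $C^*$ on the left is compared with that of $C_0$ on the right.

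Thus $K$ cancels the last sum in (7). For either value of $\eta_t$, inequality (6) now yields
$$\mathbb E[M_{t+1}\mid B_t]\le\bigl(1+O(t^{-2})\bigr)M_t+\mathbb E[R_t\mid B_t].$$
We have $M_3=0$, and the product of the factors $1+O(t^{-2})$ is bounded. Hence $\mathbb E M_n=O\bigl(\sum_{t<n}\mathbb E R_t\bigr)$, which is $O(n^{-2})$ by Lemmas 11 and 12. ∎

## 5 Proofs of Theorems 7, 1, and 2

### 5.1 The Degree Formula

*Proof of Theorem 7.* By Theorem 3, $1-\deg A/N$ is the probability that $G_n$ is empty or disconnected. By Lemmas 11 and 15, with probability $1-O(n^{-2})$ there is exactly one large component. In that case, $G_n$ is disconnected if and only if $I_n\ge1$. Since $0\le I_n-\mathbf 1_{I_n\ge1}\le I_n(I_n-1)$, Lemma 10(a) gives
$$1-\deg A/N=\mathbb E I_n+O(n^{-2}).$$

A heavy pattern $(k,f)$ is open at time $n$ exactly when $k$ is a peak of $A$ and $f\in A$. Every pair counted by $\Phi(A)$ is a pattern, and at most two for each peak are light. So there are $\Phi(A)-O(n)$ open heavy patterns.

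The light pattern with $\nu_A(k)=ab$ and $f=bc$ has $\alpha(P)=\{ak,bc\}$. So there are $\psi(k)$ open light patterns with first entry $k$. By Lemma 9,
$$\mathbb E I_n=\frac{4\Phi(A)-O(n)}{(n-1)(n-2)(n-3)}+\frac2{(n-1)(n-2)}\sum_{k=4}^n\frac{\psi(k)}{k-3}.$$
The last sum is $\Psi(A)+O(1)$. As $\Phi(A)\le n^2$ and $\Psi(A)=O(\ln n)$, the theorem follows. ∎

### 5.2 The Minimum Degree

Alice faces a trade-off: the largest values of $\Phi$ require few slopes, and the largest values of $\Psi$ require many.

*Proof of Theorem 1.* Let $A$ have $p$ peaks and $q$ slopes. It has as many valleys as peaks, so $n=2p+q$.

*Bounding $\Phi$.* Count each edge at its larger end. A peak is the larger end of two edges, and a slope of one. Hence
$$\Phi(A)=p(p-1)+\bigl|\{(j,k): j\text{ a slope},\ k\text{ a peak},\ j<k\}\bigr|.$$
It follows that
$$4\Phi(A)\le4p(p-1+q)=(n-q)(n+q-2)\le n^2-q^2. \tag{8}$$
The first inequality is an equality if all slopes are smaller than all peaks.

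*Bounding $\Psi$.* Let $\sigma(t)=\sum_{4\le k\le t}\psi(k)$. The number $\psi(k)$ is at most the number of smaller neighbors of $k$ in $A$. At most $t$ edges of $A$ lie inside $[t]$, so $\sigma(t)\le t$.

We also have $\sigma(t)\le t/2+2q$. Indeed, valleys contribute nothing to $\sigma(t)$, and slopes contribute at most $q$. Each unit contributed by a peak $k\le t$ is a path $a,k,b,c$ in $A$ with $b,c<k$. The node $b$ determines this path, because $k$ is the larger of its two neighbors. At most $q$ such nodes $b$ are slopes. The others are valleys with both of their edges inside $[t]$. Distinct valleys share no edge, so there are at most $t/2$ of those.

Together, $\sigma(t)\le t/2+\min(t/2,2q)$. Summation by parts gives
$$\Psi(A)=\frac{\sigma(n)}n+\sum_{t<n}\frac{\sigma(t)}{t(t+1)}\le\frac12\ln n+\frac12\ln(q+1)+O(1). \tag{9}$$

Put $y=(q+1)/\sqrt n$. By Theorem 7, (8) and (9),
$$n^2\Bigl(1-\frac{\deg A}N\Bigr)\le n+\frac32\ln n-(y^2-\ln y)+O(1). \tag{10}$$
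Since $y^2-\ln y>0$, this proves the lower bound on the minimum degree.

*A matching cycle.* Choose $m=\sqrt n+O(1)$ with $n-m$ odd, and let
$$A=(1,2,\dots,m,\ \ m+2,m+1,\ \ m+4,m+3,\ \ \dots,\ \ n-1,n-2,\ \ n).$$
Its slopes are $2,\dots,m$, and they are smaller than all peaks. By the equality case of (8), $4\Phi(A)=n^2-O(n)$.

For $4\le k\le m$, the nodes $k-1,k,1,2$ are consecutive in $A_k$ and show that $\psi(k)\ge1$. For $k=m+4,m+6,\dots,n-1$, the nodes $k-1,k,k-3,k-2$ do the same. Hence
$$\Psi(A)\ge\ln m+\frac12\ln\frac nm-O(1)=\frac34\ln n-O(1).$$
Theorem 7 now gives $1-\deg A/N\ge\frac1n+\frac{3\ln n}{2n^2}-O(n^{-2})$. ∎

The function $y^2-\ln y$ tends to infinity both for $y\to0$ and for $y\to\infty$. So (10) also shows that every cycle of minimum degree has $\Theta(\sqrt n)$ slopes.

### 5.3 Average Degree, Maximum Degree, and Diameter

*Proof of Theorem 2.* (a) Let $A$ be uniformly random. Fix a position on the cycle and an edge not containing that position. This pair counts towards $\Phi$ when the position carries the largest label among itself, its two neighbors, and the ends of the edge. These are five nodes for $n-4$ of the edges, and four nodes for the other two. Thus
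$$\mathbb E\Phi=n\Bigl(\frac{n-4}5+\frac24\Bigr)=\frac{n^2}5+O(n).$$
Node $k$ has on average $2(k-1)/(n-1)$ smaller neighbors, so $\mathbb E\Psi\le2$. Now average Theorem 7 over $A$.

(b) Outside $E_n$, a birth at time $n$ disconnects $G_n$. By (3) and Lemma 11, every $A$ therefore satisfies $1-\deg A/N\ge(4-o(1))/n^2$.

Conversely, take $A=(1,3,4,\dots,n-1,2,n)$. It has two peaks, so $\Phi(A)\le2n$. For $4\le k\le n-2$ we have $A_k=(1,3,4,\dots,k,2)$. One direction requires the edge $\{1,2\}$ and the other the edge $\{2,k\}$. Neither lies in $A$, so $\psi(k)=0$. Theorem 7 gives $1-\deg A/N=O(n^{-2})$.

(c) This follows from Lemma 13 and Theorem 3.

(d) Take distinct cycles on $[n-1]$ that share at least two edges, for instance $(1,2,3,4,\dots,n-1)$ and $(1,3,2,4,\dots,n-1)$. Inserting $n$ into different common edges gives a disconnected pedigree graph. So the diameter is at least 2.

For the upper bound, let $A,B$ be given. We build a cycle $D$ such that, for all $4\le t\le n$,

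- (i) $G_t^{AD}$ and $G_t^{BD}$ are non-empty and connected;
- (ii) $|D_t\setminus A_t|+|D_t\setminus B_t|\ge t$.

Then $D$ is a common neighbor of $A$ and $B$. Both conditions hold for $t=4$ if we choose $D_4$ different from $A_4$ and $B_4$.

Given $D_t$, let $e=\nu_A(t+1)$ and $e'=\nu_B(t+1)$. We must choose the edge $f\in D_t$ to subdivide. Condition (i) persists if neither graph has a birth. By Lemma 5, neither term in (ii) decreases. The first term increases if $f\ne e$ and either $e\cap f=\emptyset$ or one of $e,f$ lies in $A_t\cap D_t$.

If $e,e'\notin D_t$, no birth is possible. For $t\ge5$, choose $f$ disjoint from $e$. For $t=4$, choose $f\in A_4\cap D_4$.

Otherwise we may assume by symmetry that $e\in D_t$. Any edge $f$ of the non-empty set $D_t\setminus A_t$ then increases the first term and causes no birth in $G^{AD}$. It remains to avoid a birth in $G^{BD}$.

- If $e'\notin D_t$, any such $f$ will do.
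- If some edge of $D_t$ lies in neither $A_t$ nor $B_t$, choose that edge.
- In the remaining case, $D_t\setminus A_t$ and $D_t\setminus B_t$ are disjoint, so by (ii) they partition $D_t$. Then $e'\in D_t\cap B_t=D_t\setminus A_t$, and we choose $f=e'$. ∎

## 6 Open Questions, Old and New

It is asked in [7] whether the graph of the TSP polytope might itself be asymptotically almost complete. Standard tools show that it is not. We combine Rao's non-adjacency criterion [10] with a count in the pairing model [4], of the kind used for Hamilton decompositions by Kim and Wormald [6].

**Proposition 16.** *Every vertex of the TSP polytope for $n$ cities has degree at most $(2/3+o(1))^nN$.*

*Proof.* The graph is regular, so it suffices to bound the probability that independent uniform cycles $A,B$ are adjacent. Let $s=\lceil n/\sqrt{\ln n}\rceil$. By Fact 8 and a union bound, they share at least $s$ edges with probability at most $\frac n{n-s}\cdot\frac{2^s}{s!}=e^{-\omega(n)}$.

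Distinct edges of a polytope have distinct midpoints. So an adjacent pair $\{A,B\}$ is determined by the 4-regular multigraph $A+B$. If this multigraph has fewer than $s$ double edges, it arises from at least $24^n2^{-s}$ of the $(4n-1)!!$ pairings of $4n$ half-edges. By Stirling's formula, the adjacent pairs of this kind have total probability at most
$$\frac{2\cdot2^s\,(4n-1)!!}{24^nN^2}=\Bigl(\frac{16}{24}\Bigr)^ne^{o(n)}.\qquad ∎$$

We leave two questions open. The first is whether the error term in Theorem 1 has the form $(\gamma+o(1))/n^2$ for a constant $\gamma$. An answer would have to account for pairs of isolated vertices and for small components with more than one vertex, which we have only bounded.

The second concerns faces of higher dimension. By Theorem 2(a), $o(\sqrt n)$ random vertices of the Pedigree polytope are pairwise adjacent with probability tending to 1. Are they also the vertex set of a face, with probability tending to 1?
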